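\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Det}{\operatorname{det}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}

\title{Perturbation and Cancellation in Circuits\\ for the Permanent and the Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the product of the row sums of an $n\times n$ matrix of variables, and add $\eps$ times the permanent or the determinant. We prove two results about arithmetic circuits. First, for $2^{-O(n)}\le|\eps|\le1$, both polynomials have monotone complexity $2^{\Theta(n)}$. For the permanent, this settles a problem of Hrube\v{s} with an optimal bound. Second, the permanent requires size $2^{\Omega(n)}$ even in non-monotone circuits, as long as their total cancellation is at most $2^{O(n)}$. The determinant has polynomial-size circuits under the same restriction. We also obtain an $\eps$-sensitive lower bound for a polynomial in VP that is exponential in its number of variables.
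\end{abstract}

\section{Introduction}

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables, and let
\[
        F_n=\prod_{i=1}^n\sum_{j=1}^n x_{ij}.
\]
This polynomial has one monomial for each map from $[n]$ to $[n]$, and it has a monotone circuit of size $O(n^2)$. Suppose that we slightly change the coefficients of the maps that are permutations, and ask how large a monotone circuit must now be. Classical methods, such as that of Jerrum and Snir~\cite{JS}, look only at which monomials occur. They cannot detect such a change.

Hrube\v{s}~\cite{Hrubes} introduced these \emph{$\eps$-sensitive} questions. He proved that if a polynomial $f$ of degree $k$ in $N$ variables has an arbitrary circuit of size $s$, then $(1+x_1+\cdots+x_N)^k+\eps f$ has a monotone circuit of size $O(sk^2+N\log N)$ for some $\eps>0$. He posed the problem of proving a monotone lower bound for $F_n$ perturbed by the permanent; see also the account in~\cite{CDGM}.

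Lower bounds were later found for other perturbations, using two-player communication complexity. Chattopadhyay, Datta, and Mukhopadhyay~\cite{CDM} gave the first one, for a polynomial in VNP. Chattopadhyay, Datta, Ghosal, and Mukhopadhyay~\cite{CDGM} proved a $2^{\Omega(n)}$ bound for the spanning tree polynomial of $K_n$, when $\eps\ge2^{-\eta n}$ for a small constant $\eta$. Chattopadhyay, Ghosal, and Mukhopadhyay~\cite{CGM} obtained a bound exponential in the number of variables for a polynomial in VNP. Part~\cite{Part} gives a recent account of this line of work.

A recent preprint~\cite{OpenAI} announces superpolynomial lower bounds for unrestricted circuits computing the permanent. It would imply a superpolynomial answer to Hrube\v{s}'s problem, but the bounds reported for it are quasipolynomial (see~\cite{Sheshadri}). No bound of that kind can apply to the determinant, which has small circuits. Our bounds are exponential, cover both polynomials, and do not use that preprint.

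Our starting point is an idea of Braverman and Zamir~\cite{BZ} from streaming complexity. Two players who share a permutation can find its sign with one bit of communication, whereas three players need linearly many bits. We apply this idea to circuits, which can be cut into any number of factors.

\subsection{Perturbing by the permanent or the determinant}

The first theorem gives the monotone complexity of both perturbations, up to the constant in the exponent.

\begin{theorem}[Sensitive lower bounds]
\label{thm:sensitive}
There are absolute constants $c,C>0$ such that the following holds. Let $n\ge2$, let $f\in\{\per_n,\Det_n\}$, and let $\eps$ be real with $0<|\eps|\le1$. If $F_n+\eps f$ has a monotone circuit of size $s$, then
\[
        \log s\ge c\,n\,|\eps|^{C/n}.
\]
For the permanent one can take $C=4$.
\end{theorem}

Thus $s=2^{\Omega(n)}$ whenever $|\eps|\ge K^{-n}$, for any constant $K$. A dynamic program of size $O(n2^n)$ shows that this is tight. The theorem gives a bound of the form $2^{n^{\Omega(1)}}$ even for $|\eps|=n^{-\delta n}$, where $\delta<1/C$. Hrube\v{s}'s reduction needs much smaller values of $\eps$, so we do not obtain a lower bound for unrestricted circuits.

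The two-player discrepancy method of~\cite{CDM,CDGM} cannot prove this theorem. Split the rows between two players, and give each the restriction of a map $\nu:[n]\to[n]$. The map is a permutation exactly when both restrictions are injective and their images are complementary. A randomized equality test checks this with $O(1)$ bits, and one more bit gives the sign. The discrepancy is therefore bounded below by a constant, for every split and every distribution.

For the determinant, we overcome this by applying the three-player bound of~\cite{BZ} recursively. The permanent needs a further argument, since the equality test works for any number of players. That argument proves a stronger statement, which we describe next.

\subsection{A separation under limited cancellation}

Let $\Phi$ be a circuit with complex constants that computes $\per_n$ or $\Det_n$. Write $|\Phi|$ for the monotone circuit obtained by replacing each constant with its absolute value. In particular, every subtraction becomes an addition. Let $P$ be the degree-$n$ part of the polynomial computed by $|\Phi|$, and define the \emph{weight} of $\Phi$ as
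\[
        w(\Phi)=\max\Bigl\{P(X):x_{ij}\ge0,\ \sum_{i,j}x_{ij}^2\le1\Bigr\}.
\]
The weight measures the total size of the terms that the circuit produces before they cancel. If nothing cancels, it lies between $e^{-n}$ and $1$. Ryser's formula for the permanent has weight at most $2^n$, and Glynn's formula~\cite{Glynn} has weight at most $1$.

\begin{theorem}[Permanent versus determinant]
\label{thm:weight}
Let $n\ge2$. Every circuit $\Phi$ of size $s$ that computes $\per_n$ satisfies
\[
        w(\Phi)\ge\left(\frac{n}{2^{15}\log s}\right)^{n/4}.
\]
In contrast, $\Det_n$ has a circuit of size $O(n^4)$ and weight at most $4^n$.
\end{theorem}

Among circuits of weight $2^{O(n)}$, the determinant thus has polynomial complexity and the permanent has complexity $2^{\Theta(n)}$. There is no restriction on depth, multilinearity, symmetry, or the individual constants.

Dawar and Wilsenach~\cite{DW} separated the two polynomials exponentially under a different restriction, namely symmetry of the circuit. Raz and Yehudayoff~\cite{RY} proved exponential bounds for multilinear formulas with limited cancellation, using a different measure. To our knowledge, the separation in Theorem~\ref{thm:weight} is new.

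Since Theorem~\ref{thm:weight} does not assume multilinearity, it also applies to the polynomial in Hrube\v{s}'s reduction. We scale the perturbation by $n!$, the coefficient that it modifies.

\begin{corollary}
\label{cor:universal}
For $n\ge2$ and $0<|\eps|\le1$, every monotone circuit for
\[
        \Bigl(1+\sum_{i,j}x_{ij}\Bigr)^n+\eps\,n!\per_n
\]
has size $2^{\Omega(n|\eps|^{4/n})}$.
\end{corollary}

\subsection{Sparse determinants}

For polynomials in VP with $N$ variables, the sensitive bound of~\cite{CDGM} is $2^{\Omega(\sqrt N)}$. The bound $2^{\Omega(N)}$ of~\cite{CGM} is for a polynomial in VNP. The three-player argument gives this optimal order within VP. For $E\subseteq[n]^2$, let $F_E$ and $\Det_E$ be obtained from $F_n$ and $\Det_n$ by setting all variables outside $E$ to zero.

\begin{theorem}[Sparse determinants]
\label{thm:sparse}
There are a constant $\eta>0$ and, for infinitely many $n$, explicit sets $E\subseteq[n]^2$ of size $O(n)$ with the following property. For $2^{-\eta n}\le|\eps|\le1$, every monotone circuit for $F_E+\eps\Det_E$ has size $2^{\Omega(n)}$.
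\end{theorem}

\paragraph{Attribution and AI usage.}
Lemma~\ref{lem:bz} is due to Braverman and Zamir, who derive it from a theorem of Bhangale, Braverman, Khot, Liu, and Minzer~\cite{BBKLM}. The use of discrepancy for sensitive bounds follows~\cite{CDM,CDGM}, and expanders were used to reduce the number of variables in~\cite{CDGM,CGM}. Lemma~\ref{lem:decomposition} is a standard depth reduction, and Proposition~\ref{prop:det-upper} analyzes a known algorithm. This paper was written by an AI model.

\paragraph{Organization.}
We sketch the proofs in Section~\ref{sec:overview} and fix notation in Section~\ref{sec:prelim}. Section~\ref{sec:decomposition} cuts a circuit into low-degree factors. Section~\ref{sec:det} contains the lower bounds for determinants. Section~\ref{sec:per} proves Theorem~\ref{thm:weight} and deduces the sensitive bounds for the permanent.

\section{Overview}
\label{sec:overview}

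\paragraph{Factors as players.}
A circuit of size $s$ can be written as a sum of $s^{O(n/d)}$ products of polynomials of degree at most $d$. For $d=\Theta(\log s)$, there are only $2^{O(n)}$ products. We regard each factor as a player. In both lower bounds, we show that a product of this many players falls short of its target by a factor $(d/n)^{\Omega(n)}$. This forces $d$, and hence $\log s$, to be large.

\paragraph{Signs for the determinant.}
In a monotone circuit for $F_n+\eps\Det_n$, each factor owns a set of rows. We measure the correlation of a product with the sign of a random permutation. Merging the players into three teams gives a saving of $2^{-\Omega(n)}$ by~\cite{BZ}. The same saving is available inside each team, and the savings multiply. After $\Theta(\log(n/d))$ levels, the correlation is $(d/n)^{\Omega(n)}$.

\paragraph{Rank-one matrices for the permanent.}
Glynn's formula expresses the permanent as an average of products with coefficients $\pm1$. A correlation bound therefore cannot work, and we must use the fact that there are few products. Substitute $x_{ij}=z_iy_j$, where the $z_i$ and $y_j$ are random points on the unit circle. A permutation uses each row and each column once, so the permanent has absolute value exactly $n!$.

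A factor of low degree behaves differently. If its monomials are spread over many sets of rows and columns, their phases cancel. If they are concentrated on one such set, and this holds for every factor, then the product is concentrated on only $dn$ entries of the matrix. The weight limits how large such a product can be. One application of Parseval's identity handles both cases.

\section{Preliminaries}
\label{sec:prelim}

We write $\log$ for the binary logarithm. A \emph{circuit} has leaves labeled by variables or complex constants, and addition and multiplication gates with two inputs each. Its \emph{size} is its number of nodes. It is \emph{monotone} if all constants are nonnegative reals. We identify a circuit with the polynomial it computes, and write $H_j[P]$ for the homogeneous part of $P$ of degree $j$.

We write $g\preceq h$ if $h$ has nonnegative coefficients, and each coefficient of $g$ is bounded in absolute value by the corresponding coefficient of $h$. For a map $\nu:[n]\to[n]$, let $P[\nu]$ be the coefficient of $\prod_i x_{i,\nu(i)}$ in $P$.

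Let $\|X\|_{\mathrm F}$ be the Frobenius norm, and let $J$ be the all-ones matrix. If $P$ is homogeneous of degree $n$ with nonnegative coefficients, let $\|P\|$ be its maximum over nonnegative matrices with $\|X\|_{\mathrm F}\le1$. Then $w(\Phi)=\bigl\|H_n[|\Phi|]\bigr\|$, and
\begin{equation}
\label{eq:scaling}
        P(X)\le\|P\|\,\|X\|_{\mathrm F}^n
        \qquad\text{for every nonnegative }X.
\end{equation}
The Cauchy--Schwarz and AM--GM inequalities, and evaluation at $J/n$, give
\begin{equation}
\label{eq:norms}
        \Bigl\|\Bigl(\sum_{i,j}x_{ij}\Bigr)^n\Bigr\|\le n^n,
        \qquad
        e^{-n}\le\frac{n!}{n^n}\le\|\per_n\|\le\|F_n\|\le1.
\end{equation}

\section{Cutting a Circuit into Low-Degree Factors}
\label{sec:decomposition}

We use the depth reduction of Valiant, Skyum, Berkowitz, and Rackoff~\cite{VSBR}, in the form developed by Agrawal and Vinay~\cite{AV} and Tavenas~\cite{Tavenas}. We give the proof because we need two additional features. All factors come from one short list, and the same decomposition works for $\Phi$ and $|\Phi|$.

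\begin{lemma}
\label{lem:decomposition}
Let $\Phi$ be a circuit of size $s$, let $1\le d\le n$ be integers, and put $M=sn^2$. There is a list of at most $2M^2$ pairs $g_a\preceq\widehat g_a$ of homogeneous polynomials, both of degree $d_a\le d$ or zero, such that
\[
        H_n[\Phi]=\sum_{t=1}^T\prod_{a\in A_t}g_a,
        \qquad
        H_n[|\Phi|]=\sum_{t=1}^T\prod_{a\in A_t}\widehat g_a.
\]
Here $T\le M^{4n/d}$, and each $A_t$ is a multiset of at most $8n/d$ indices with $\sum_{a\in A_t}d_a=n$. If $\Phi$ is monotone, then $g_a=\widehat g_a$.
\end{lemma}

\begin{proof}
Replace each constant by a new indeterminate of degree zero. Let $R$ be the semiring of polynomials in these indeterminates with nonnegative integer coefficients. We prove a single decomposition over $R$. Substituting the constants then gives the $g_a$, and substituting their absolute values gives the $\widehat g_a$.

For each node $v$ and each $j\in[n]$, create a node $v_j$ of degree $j$ computing $H_j[v]$. At a sum $v=u+u'$ use $v_j=u_j+u'_j$, and at a product $v=uu'$ use
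\[
        v_j=H_0[u]\,u'_j+H_0[u']\,u_j+\sum_{0<i<j}u_i\,u'_{j-i}.
\]
The new circuit has at most $M$ nodes. Its leaves are variables. A sum node takes a possibly empty $R$-linear combination of nodes of its own degree. A product node $p$ has two children, which we name so that $\deg p_L\le\deg p_R$.

Write $[u]$ for the polynomial at $u$. Consider the downward paths from $u$ to $v$ that leave every product node $p$ through $p_R$. Give such a path the product of the scalars on its sum wires and of the polynomials $[p_L]$ at the product nodes it leaves. Let $[u:v]$ be the sum of these values, so that $[u:u]=1$. It is homogeneous of degree $\deg u-\deg v$, and $[u]=\sum_\ell[u:\ell][\ell]$, where $\ell$ ranges over the leaves.

Let $W_m$ be the set of product nodes $p$ with $\deg p>m\ge\deg p_R$. If $\deg v\le m<\deg u$, each of these paths leaves exactly one node of $W_m$. Hence
\begin{equation}
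\label{eq:frontier}
        [u:v]=\sum_{p\in W_m}[u:p]\,[p_L]\,[p_R:v],
        \qquad
        [u]=\sum_{p\in W_m}[u:p]\,[p_L]\,[p_R].
\end{equation}
The second identity, for $1\le m<\deg u$, follows from the first by summing over the leaves. We omit terms for which the required paths do not exist.

Call the polynomials $[u]$ and $[u:v]$ \emph{pieces}. There are at most $2M^2$ of them. We claim that a piece of degree $D\ge2$ is a sum of at most $M^2$ products, each of at most five pieces of degree at most $D/2$. For $[u]$, apply~\eqref{eq:frontier} with $m=\lfloor D/2\rfloor$. For $[u:v]$, apply it with $m=\deg v+\lfloor D/2\rfloor$. In this case only $[p_L]$ can have degree above $D/2$, and if it does, we expand it by the first case.

We now show by induction that a piece of degree $D>d$ is a sum of at most $M^{2h}$ products of at most $1+4h$ pieces of degree at most $d$, where $h=2D/d-1$. Expand it once. In one of the resulting products, let $D_1,\ldots,D_r$ be the degrees that exceed $d$, and expand those factors by induction. It suffices to check that
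\[
        1+\sum_{i=1}^r\Bigl(\frac{2D_i}d-1\Bigr)\le\frac{2D}d-1.
\]
For $r\ge2$ this follows from $\sum_iD_i\le D$. For $r=1$ it follows from $D_1\le D/2$ and $D>d$, and for $r=0$ from $D>d$. Apply this to the output node of degree $n$. If $d=n$, no expansion is needed.
\end{proof}

\section{Perturbing by the Determinant}
\label{sec:det}

After recording the upper bound, we extend the three-player estimate to many players and apply it to monotone circuits.

\subsection{A simple upper bound}

The following dynamic program stores the same information as the streaming algorithm for parity in~\cite{BZ}.

\begin{proposition}
\label{prop:upper}
For $f\in\{\per_n,\Det_n\}$ and $|\eps|\le1$, the polynomial $F_n+\eps f$ has a monotone circuit of size $O(n2^n)$.
\end{proposition}

\begin{proof}
For $S\subseteq[n]$ and $b\in\{0,1\}$, let $p_{S,b}$ be the sum of the monomials of the bijections $[|S|]\to S$ whose number of inversions has parity $b$. Let $q_i$ be the sum of the monomials of the non-injective maps $[i]\to[n]$. Splitting according to the last value gives
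\[
        p_{S,b}=\sum_{j\in S}p_{S\setminus\{j\},\,b_j}\,x_{|S|,j},
        \qquad
        q_i=q_{i-1}\sum_{j=1}^nx_{ij}+\sum_{|S|=i-1}(p_{S,0}+p_{S,1})\sum_{j\in S}x_{ij},
\]
where $b_j\equiv b+|\{j'\in S:j'>j\}|\pmod2$. Output $q_n+(1+\eps)p_{[n],0}+(1\pm\eps)p_{[n],1}$, with the plus sign for the permanent.
\end{proof}

\subsection{Correlation of the sign with many players}

We use the following estimate~\cite[Lemma~4.3]{BZ}, which rests on~\cite{BBKLM}.

\begin{lemma}[Braverman and Zamir]
\label{lem:bz}
There is a constant $\alpha>0$ with the following property. Let $(a_l,b_l,c_l)$, for $l\in[m]$, be independent uniform permutations of $(1,2,3)$. For all $\varphi_1,\varphi_2,\varphi_3:[3]^m\to[-1,1]$,
\[
        \Bigl|\E\Bigl[\varphi_1(a)\varphi_2(b)\varphi_3(c)\prod_{l=1}^m\sgn(a_l,b_l,c_l)\Bigr]\Bigr|\le2^{-\alpha m}.
\]
\end{lemma}

A \emph{product function} for a partition $I_1,\ldots,I_k$ of $[n]$ has the form $\varphi(\nu)=\prod_i\varphi_i(\nu|_{I_i})$, where each $\varphi_i$ takes values in $[-1,1]$. We call it \emph{$d$-local} if all parts have size at most $d$. Given a partition into three parts, a triple is \emph{rainbow} if it meets each part.

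\begin{lemma}
\label{lem:three}
Let $\varphi$ be a product function for a partition $B_1,B_2,B_3$ of $[n]$. Fix $\pi_0\in S_n$ and $m$ disjoint rainbow triples. Let $\sigma$ permute each triple uniformly and independently, fixing all other points, and put $\pi=\pi_0\circ\sigma$. Then
\[
        |\E[\sgn(\pi)\varphi(\pi)]|\le2^{-\alpha m}.
\]
For uniform $\pi\in S_n$, the same bound holds with $m=\min_j|B_j|$.
\end{lemma}

\begin{proof}
Identify each triple with $[3]$ so that its element in $B_j$ has label $j$. Let $(a_l,b_l,c_l)$ be the values of $\sigma$ on the $l$th triple. The restrictions of $\pi$ to $B_1,B_2,B_3$ are determined by $a,b,c$, respectively, and $\sgn(\pi)=\sgn(\pi_0)\prod_l\sgn(a_l,b_l,c_l)$. Lemma~\ref{lem:bz} gives the first claim. For the second, choose $\min_j|B_j|$ disjoint rainbow triples and average over a uniform $\pi_0$.
\end{proof}

If all parts of a partition have size at most $d\le n/12$, they can be merged into three sets of size at least $n/4$. Indeed, add the parts one at a time to the currently smallest set. The final sizes differ by at most $d$, so each is at least $n/3-d$.

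\begin{lemma}
\label{lem:many}
Put $\beta=\alpha/8$. If $\varphi$ is a $d$-local product function and $\pi\in S_n$ is uniform, then
\[
        |\E[\sgn(\pi)\varphi(\pi)]|\le(12d/n)^{\beta n}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The claim is trivial for $n\le12d$. Otherwise, merge the parts into sets $B_1,B_2,B_3$ of sizes $n_j\ge n/4$. Write $\pi_j=\pi|_{B_j}$ and $\varphi(\pi)=\prod_jG_j(\pi_j)$, where $G_j$ collects the factors in $B_j$.

The sign of a bijection between two sets of integers is defined by counting its inversions. For a set $Y$ of $n_j$ columns, let
\[
        \Gamma_j(Y)=\E_{\tau}[\sgn(\tau)G_j(\tau)],
\]
where $\tau:B_j\to Y$ is a uniform bijection. Relabeling both sets in increasing order and applying the induction hypothesis gives
\[
        |\Gamma_j(Y)|\le(12d/n_j)^{\beta n_j}\le(48d/n)^{\beta n_j}.
\]

Put $Y_j=\pi(B_j)$. The sign $\kappa=\sgn(\pi)\prod_j\sgn(\pi_j)$ depends only on $(Y_1,Y_2,Y_3)$, because exchanging two values within $B_j$ flips exactly two of its factors. Given these three sets, the $\pi_j$ are independent and uniform. Consequently,
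\[
        \E[\sgn(\pi)\varphi(\pi)]
        =\E\Bigl[\kappa\prod_j\Gamma_j(Y_j)\Bigr]
        =\E\Bigl[\sgn(\pi)\prod_j\sgn(\pi_j)\Gamma_j(Y_j)\Bigr].
\]
The $j$th factor in the last product depends only on $\pi_j$. After rescaling these factors, Lemma~\ref{lem:three} bounds the absolute value by
\[
        2^{-\alpha n/4}(48d/n)^{\beta n}=(12d/n)^{\beta n}.\qedhere
\]
\end{proof}

\subsection{From monotone circuits to players}

\begin{lemma}
\label{lem:players}
Suppose that $P\preceq2F_n$ has a monotone circuit of size $s$, and let $1\le d\le n$. Then $\nu\mapsto P[\nu]/2$ is a sum of at most $(sn^2)^{4n/d}$ product functions, each of which is $d$-local.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:decomposition}, and consider a nonzero product $g_1\cdots g_k$. All coefficients are nonnegative, so this product is $\preceq2F_n$. Any choice of one monomial from each factor must therefore use every row exactly once.

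Fixing the choices in the other factors shows that all monomials of $g_i$ use the same set $I_i$ of rows, once each. These sets partition $[n]$, and $|I_i|=\deg g_i\le d$. The coefficient of $\nu$ in the product is the product of the coefficients of $\nu|_{I_i}$ in the $g_i$. In particular, the largest coefficients of the factors multiply to at most $2$. Rescaling the factors finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sensitive} for the determinant]
Let $P=F_n+\eps\Det_n$. Every variable occurs in $P$, as the constant maps show, so $s\ge n^2$. Put $d=\lceil\log s\rceil\le2\log s$. We may assume $d\le n$, since otherwise $\log s>n$.

For uniform $\pi\in S_n$, we have $\E[\sgn(\pi)P[\pi]]=\eps$. Lemmas~\ref{lem:players} and~\ref{lem:many} give
\[
        |\eps|\le2s^{8n/d}\Bigl(\frac{12d}n\Bigr)^{\beta n}
        \le2^{9n}\Bigl(\frac{24\log s}n\Bigr)^{\beta n}.
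\]
Hence $\log s\ge\frac1{24}\,2^{-9/\beta}\,n\,|\eps|^{1/(\beta n)}$.
\end{proof}

\subsection{Sparse determinants}

For a sparse matrix, we replace the uniform permutation by a product of local shuffles. We need an explicit infinite family of simple graphs $G$ on $[n]$, of constant degree, in which any two sets of at least $n/16$ vertices are joined by an edge. By the expander mixing lemma, regular expanders whose nontrivial normalized eigenvalues have absolute value below $1/16$ have this property~\cite{HLW}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $E$ consist of the pairs of vertices at distance at most two in $G$, including the pairs $(i,i)$. Then $|E|=O(n)$. Let $\mathcal T$ be the family of vertex sets of paths with three vertices. There is a constant $\Delta$ such that each triple in $\mathcal T$ meets at most $\Delta$ triples of $\mathcal T$, counting itself.

Mark each triple independently with probability $1/2$. \emph{Keep} a marked triple if it meets no other marked triple. Let $\pi$ permute each kept triple uniformly and independently, and fix all other points. Then $(i,\pi(i))\in E$ for every $i$.

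We claim that there is a constant $\gamma>0$ such that
\begin{equation}
\label{eq:sparse}
        |\E[\sgn(\pi)\varphi(\pi)]|\le2^{-\gamma n}
\end{equation}
whenever $\varphi$ is a product function for three sets $B_1,B_2,B_3$ of size at least $n/4$. Fewer than $n/16$ vertices have no neighbor in $B_1$, and the same holds for $B_3$. At least $n/8$ vertices of $B_2$ therefore have neighbors in both, and $\mathcal T$ contains at least $n/8$ rainbow triples.

Greedily choose at least $n/(8\Delta^2)$ of them so that no member of $\mathcal T$ meets two chosen triples. The chosen triples are kept independently, each with probability at least $2^{-\Delta}$. Let $m$ be the total number of kept rainbow triples. Condition on the marks and on the permutations of the other kept triples, and apply Lemma~\ref{lem:three}. The left side of~\eqref{eq:sparse} is then at most
\[
        \E[2^{-\alpha m}]\le\bigl(1-2^{-\Delta}(1-2^{-\alpha})\bigr)^{n/(8\Delta^2)},
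\]
which proves the claim.

Now let $P=F_E+\eps\Det_E$ have a monotone circuit of size $s$. Then $s\ge n$, and $P\preceq2F_n$. For $n\ge12$, apply Lemma~\ref{lem:players} with $d=\lfloor n/12\rfloor\ge n/24$. It gives at most $s^{288}$ product functions. In each of them, merge the parts into three sets of size at least $n/4$, so that~\eqref{eq:sparse} applies.

We have $\E[\sgn(\pi)P[\pi]]=\E[\sgn(\pi)]+\eps$, and~\eqref{eq:sparse} with $\varphi=1$ also bounds $\E[\sgn(\pi)]$. Thus
\[
        |\eps|\le(2s^{288}+1)\,2^{-\gamma n}.
\]
The theorem follows with $\eta=\gamma/2$.
\end{proof}

\section{Circuits with Limited Cancellation}
\label{sec:per}

We begin with the circuit for the determinant, and then turn to the lower bound for the permanent.

\subsection{A determinant circuit of small weight}

We bound the weight of the Samuelson--Berkowitz algorithm~\cite{Berkowitz}, whose terms are the closed-walk sequences of Mahajan and Vinay~\cite{MV}.

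\begin{proposition}
\label{prop:det-upper}
The polynomial $\Det_n$ has a circuit of size $O(n^4)$ and weight at most $4^n$.
\end{proposition}

\begin{proof}
Let $X_h$ be the principal submatrix of $X$ on the indices $h,\ldots,n$. Let $W_{h,\ell}$ be the sum of the monomials of the closed walks of length $\ell$ from $h$ whose intermediate vertices all exceed $h$. The Schur complement formula gives the power series identity
\[
        \frac{\det(I-tX_h)}{\det(I-tX_{h+1})}=1-\sum_{\ell\ge1}W_{h,\ell}\,t^\ell,
\]
where the empty determinant is $1$. Multiplying over $h$ shows that $(-1)^n\Det_n$ is the coefficient of $t^n$ in $\prod_h(1-\sum_\ell W_{h,\ell}t^\ell)$.

Compute all $W_{h,\ell}$ with $\ell\le n$ by repeated matrix-vector products. This is a monotone computation of size $O(n^4)$. Then multiply the $n$ series modulo $t^{n+1}$. Taking absolute values of the constants yields the coefficient of $t^n$ in $\prod_h(1+\sum_\ell W_{h,\ell}t^\ell)$.

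If $X$ is nonnegative and $\|X\|_{\mathrm F}\le1$, then $0\le W_{h,\ell}\le(X^\ell)_{hh}\le1$. This coefficient is therefore at most that of $t^n$ in $(1-t)^{-n}$, which is $\binom{2n-1}n\le4^n$.
\end{proof}

\subsection{One product on rank-one matrices}

Let $Z$ be the random matrix with entries $z_iy_j$, where $z_1,\ldots,z_n,y_1,\ldots,y_n$ are independent and uniform on the complex unit circle. Define
\[
        \|g\|_{\T}=\bigl(\E|g(Z)|^2\bigr)^{1/2}.
\]
Since $\per_n(Z)=n!\prod_iz_i\prod_jy_j$, we always have $|\per_n(Z)|=n!$.

\begin{lemma}
\label{lem:product}
Let $g_i\preceq\widehat g_i$, for $i\in[k]$, be homogeneous of degrees $d_i\le d$ with $\sum_id_i=n$. Let $P$ be homogeneous of degree $n$, and suppose that $\prod_i\widehat g_i\preceq P$. Then
\[
        \prod_{i=1}^k\|g_i\|_{\T}\le\|P\|\,n^n\,(d/n)^{n/4}.
\]
\end{lemma}

\begin{proof}
We may assume that no $\widehat g_i$ is zero. The \emph{type} of a monomial is the pair $(r,c)$ of vectors listing its degrees in each row and in each column. At $Z$, a monomial of this type takes the value $z^ry^c$, and these functions are orthonormal for distinct types.

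Let $b_i(r,c)$ be the sum of the coefficients of the monomials of type $(r,c)$ in $\widehat g_i$. The corresponding sum for $g_i$ has absolute value at most $b_i(r,c)$. By Parseval's identity,
\begin{equation}
\label{eq:parseval}
        \|g_i\|_{\T}^2\le\sum_{r,c}b_i(r,c)^2\le\widehat g_i(J)\cdot\max_{r,c}b_i(r,c).
\end{equation}

Choose a type attaining this maximum, and let $R_i$ and $C_i$ be the supports of its two vectors. Each has size at most $d_i$. Let $K$ be the indicator matrix of $\bigcup_iR_i\times C_i$. Then
\[
        \|K\|_{\mathrm F}^2\le\sum_id_i^2\le dn.
\]
Every monomial of the chosen type takes the value $1$ at $K$, so $\max_{r,c}b_i(r,c)\le\widehat g_i(K)$. Multiply~\eqref{eq:parseval} over $i$ and use~\eqref{eq:scaling} to obtain
\[
        \prod_i\|g_i\|_{\T}^2\le P(J)\,P(K)\le\|P\|^2\,n^n\,(dn)^{n/2}.
\]
The lemma follows by taking square roots.
\end{proof}

With only two factors of equal degree, the saving in this lemma is $2^{-n/4}$. That does not make up for the gap between $n!$ and $n^n$, so here too we need more than two players.

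\subsection{The lower bound for the permanent}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
The upper bound is Proposition~\ref{prop:det-upper}. Let $\Phi$ be a circuit of size $s$ for $\per_n$, and put $w=w(\Phi)$. Every variable occurs in the permanent, so $s\ge n^2\ge4$. Put $d=\lceil28\log s\rceil\le29\log s$. We show that
\begin{equation}
\label{eq:goal}
        w\ge(2e)^{-n}(n/d)^{n/4}.
\end{equation}
This proves the theorem, since $29\,(2e)^4<2^{15}$.

If $d>n$, then~\eqref{eq:goal} follows from $\per_n\preceq H_n[|\Phi|]$ and~\eqref{eq:norms}. Otherwise, apply Lemma~\ref{lem:decomposition}, with $M=sn^2\le s^2$.

A factor with $\|g_a\|_{\T}=0$ vanishes at every value of $Z$, by continuity. The sum of $|g_a(Z)|^2/\|g_a\|_{\T}^2$ over the remaining factors in the list has expectation at most $2M^2$. We can therefore fix one value of $Z$ at which
\[
        |g_a(Z)|\le\sqrt2\,M\,\|g_a\|_{\T}
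        \qquad\text{for every }a.
\]
Each product $\prod_{a\in A_t}\widehat g_a$ is $\preceq H_n[|\Phi|]$, so Lemma~\ref{lem:product} applies to it. There are at most $M^{4n/d}$ products, each with at most $8n/d$ factors. Hence
\[
        n!=|\per_n(Z)|
        \le\sum_{t=1}^T\prod_{a\in A_t}|g_a(Z)|
        \le(2M^3)^{4n/d}\,w\,n^n\,(d/n)^{n/4}.
\]
Since $2M^3\le s^7$, our choice of $d$ gives $(2M^3)^{4n/d}\le2^n$. Together with $n!\ge(n/e)^n$, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{Completing the sensitive bounds}

A monotone circuit for a perturbed polynomial gives a circuit for the permanent with one subtraction. It remains to bound the weight of that circuit.

\begin{proof}[Proof of Theorem~\ref{thm:sensitive} for the permanent and of Corollary~\ref{cor:universal}]
Let $(B,\lambda)$ be either $(F_n,1)$ or $\bigl((1+\sum_{i,j}x_{ij})^n,\,n!\bigr)$. In both cases $B$ has a monotone circuit of size $O(n^2)$, and $\lambda\per_n\preceq H_n[B]$. By~\eqref{eq:norms}, we also have $\|H_n[B]\|\le e^n\lambda$.

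Suppose that $P=B+\eps\lambda\per_n$ has a monotone circuit of size $s$. Every variable occurs in $P$, so $s\ge n^2$. The identity
\[
        \per_n=\frac{P-B}{\eps\lambda}
\]
gives a circuit $\Phi$ of size $s'=O(s)$ for which $|\Phi|$ computes $(P+B)/(|\eps|\lambda)$. Since $P\preceq2B$, its weight is at most $3e^n/|\eps|$. Theorem~\ref{thm:weight} now gives
\[
        \log s'\ge2^{-15}\,n\left(\frac{|\eps|}{3e^n}\right)^{4/n}=\Omega\bigl(n|\eps|^{4/n}\bigr).
\]
Finally, $\log s'=O(\log s)$ because $s\ge4$.
\end{proof}

\end{document}
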